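\documentclass[reqno,centertags,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[thm]{Remarks}
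\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Growth of Sobolev norms under dispersion management]{Polynomial growth of Sobolev norms for the dispersion managed non-linear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cubic Schr\"odinger equation on the line with dispersion alternating between $+1$ and $-1$, and its Gabitov--Turitsyn average. For both equations, a dense set of smooth data has high Sobolev norms which tend to infinity at a polynomial rate, and generic data show this growth along a sequence of times. For the averaged equation, polynomial growth occurs in $H^s$ for every $s>0$. The cause is the interaction of pulses through their tails. It can carry two solitons from frequency $N^{o(1)}$ to the frequencies $\pm N$ in time $N^{2+o(1)}$.
\end{abstract}

\maketitle

\section{Introduction}

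A signal in an optical fiber built from alternating sections of opposite dispersion obeys the equation
\begin{equation}\label{eq:NLS}
 iu_t+d(t)u_{xx}+|u|^2u=0,\qquad x\in\R .
\end{equation}
The evolution variable $t$ is the distance along the fiber and $x$ is the retarded time. Sobolev norms in $x$ therefore measure the bandwidth which the signal occupies. We consider the standard two-step map with zero average dispersion: $d$ has period two, $d=1$ on $[0,1)$, and $d=-1$ on $[1,2)$.

For small amplitudes, removing the free motion and averaging over a period leads to the equation of Gabitov and Turitsyn \cite{GT,AB,ZGJT},
\begin{equation}\label{eq:GT}
 iu_t+Q(u,u,u)=0,\qquad
 Q(f_1,f_2,f_3)=\int_0^1T_{-r}\big[T_rf_1\,\ol{T_rf_2}\,T_rf_3\big]\,dr ,
\end{equation}
where $T_r=e^{ir\partial_x^2}$. We write $Q(u)=Q(u,u,u)$ and $\|\cdot\|$ for the $L^2$ norm. Both equations are globally well-posed in $L^2$, preserve $H^s$ for $s\ge0$, and conserve $\|u\|$; see \cite{ASS,HKS}. Equation \eqref{eq:GT} also conserves
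\[
 \cQ(u)=\int_0^1\!\int_\R|T_ru|^4\,dx\,dr .
\]
Let $P=\sup_{\|v\|=1}\cQ(v)$. A \emph{ground state} is a function $f\neq0$ with $\cQ(f)=P\|f\|^4$. It solves $Q(f)=P\|f\|^2f$ and is a dispersion managed soliton.

The rigorous theory of \eqref{eq:GT} has centered on these solitons. Kunze \cite{Kunze} proved that ground states exist, and Stanislavova \cite{Stan} that they are smooth. Hundertmark and Lee \cite{HL09} showed that every soliton is a Schwartz function. In \cite{HL12} they showed that maximizing sequences are precompact up to translations and boosts. Erdo\u{g}an, Hundertmark and Lee \cite{EHL} obtained exponential decay and analyticity. The set of ground states is stable in $L^2$ by a theorem of Hundertmark, Kunstmann and Schnaubelt \cite{HKS}.

The decay estimates in \cite{HL09,EHL} were motivated by the fact that neighboring pulses interact through their tails. They leave open what this interaction does to a signal over long distances. In particular, no conserved quantity controls the bandwidth, and one would like to know whether it stays bounded.

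This is an instance of Bourgain's question \cite{Bourgain} whether smooth solutions of Hamiltonian dispersive equations can have unbounded Sobolev norms. For the cubic equation on $\mathbb T^2$, large finite growth was found in \cite{CKSTT}. Unbounded orbits were constructed for modifications of that equation in \cite{Hani} and on $\R\times\mathbb T^2$ in \cite{HPTV}. For the integrable cubic Szeg\H{o} equation they are generic \cite{GG,GP}. For the half-wave equation, a two-soliton with a transient turbulent regime was built in \cite{GLPR}. Recent preprints of Chen \cite{Chen1,Chen2} give infinite cascades for the half-wave equation and for the cubic equation on $\mathbb T^2$. We know of no result of this kind for \eqref{eq:NLS} or \eqref{eq:GT} on the line. Note that with constant $d$, equation \eqref{eq:NLS} is integrable and its smooth solutions stay bounded in every $H^s$.

We show that with dispersion management, polynomial growth is the typical behavior. Let $D=-i\partial_x$, let $\Pi_K=1_{\{|D|>K\}}$, and let $H^\infty=\bigcap_sH^s$ with its Fr\'echet topology. A property is called \emph{generic} if it holds on a dense $G_\delta$ set.

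\begin{thm}\label{thm:main}
Consider either \eqref{eq:NLS} or \eqref{eq:GT}. For a dense set of data in $H^\infty$ and all sufficiently large $t$,
\begin{equation}\label{eq:main}
 \|\Pi_{t^{1/23}}u(t)\|>t^{-1},\qquad\text{hence}\qquad
 \|u(t)\|_{H^s}\ge t^{s/23-1}\quad\text{for all }s\ge0 .
\end{equation}
For generic data in $H^\infty$, \eqref{eq:main} holds along a sequence $t\to\infty$.
\end{thm}

For the averaged equation we reach every positive order of regularity.

\begin{thm}\label{thm:alls}
Consider \eqref{eq:GT}. Let $s>0$ and $\gamma_s=\min\big(\frac s2,\frac1{4s+2}\big)$.

\noindent{\rm(i)} If $\gamma<\gamma_s$, then for a dense set of data in $H^s$ one has $\|u(t)\|_{H^s}\ge t^\gamma$ for all sufficiently large $t$.

\noindent{\rm(ii)} For generic data in $H^s$,
\[
 \max\Big(\gamma_s,\ \frac s2-6\Big)\le\limsup_{t\to\infty}\frac{\log\|u(t)\|_{H^s}}{\log t}\le s .
\]
The upper bound holds for all data in $H^s$.
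\end{thm}

Adding polynomial decay of any fixed order does not restore uniform bounds. Let $\cX^{s,k}$ be the space with norm $\|u\|_{H^s}+\|\la x\ra^ku\|$.

\begin{thm}\label{thm:weighted}
Consider either \eqref{eq:NLS} or \eqref{eq:GT}. Let $k\ge1$ be an integer and let the integer $s$ be sufficiently large, depending on $k$. Then $\sup_{t\ge0}\|u(t)\|_{\cX^{s,k}}=\infty$ for generic data in $\cX^{s,k}$.
\end{thm}

\begin{remarks}
(i) By Theorem \ref{thm:alls}, every soliton of \eqref{eq:GT} is unstable in $H^s$ for every $s>0$, in contrast with the $L^2$ stability proved in \cite{HKS}. The mean square bandwidth $\|u_x\|^2$ can grow like $t^\gamma$ for any $\gamma<1/3$.

(ii) We do not claim that the exponents are optimal. The data in Theorems \ref{thm:main} and \ref{thm:alls} decay slowly, and Theorem \ref{thm:weighted} does not say which part of the norm grows. We do not decide whether Schwartz data can have unbounded Sobolev norms.

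(iii) The proofs use neither uniqueness nor non-degeneracy of ground states. Even their symmetry is stated as a conjecture in \cite{HHMV}.
\end{remarks}

The mechanism is as follows. Place a pulse of frequency $\xi\gg1$ at a point $x$ in the right tail of a soliton $f$. Under $T_r$, $0\le r\le1$, the pulse moves to the right with speed $2\xi$, so it sweeps only the part of $f$ beyond $x$. The interaction energy is thus proportional to $\Phi(x)/\xi$, where $\Phi(x)=\int_x^\infty|f|^2$. If the pulse drifts from the tail to the core at constant energy, its frequency is multiplied by about $1/\Phi(x)$. Since the tails decay rapidly but never vanish, this factor can be huge. Large frequency shifts in such incomplete collisions were observed numerically by Ablowitz, Biondini and Olson \cite{ABO}.

We deduce the theorems from two rigorous versions of this picture. In the first, the pulse is weak.

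\begin{prop}[Acceleration of a weak pulse]\label{prop:weak}
There are a ground state $f$, a constant $c>0$ and, for all large $N$, Schwartz functions $w_N$ and times $4\le\tau_N\le N^2\log^2N$, with $w_N\to f$ in $\cS(\R)$, such that the following holds. If $0<\delta^2\le N^{-19}$, then the solution of \eqref{eq:NLS} or \eqref{eq:GT} with datum $\delta w_N$ satisfies
\begin{equation}\label{eq:weak}
 \|\Pi_{cN}u(t)\|\ge\delta N^{-11}\qquad\text{for }\ \tau_N\le\delta^2t\le\tau_N+N^{-1}.
\end{equation}
This remains true if the datum is changed by at most $\delta^3$ in $L^2$ and a forcing term of $L^2$ norm at most $\delta^5$ is added. For \eqref{eq:GT} without these perturbations, every $\delta>0$ is allowed.
\end{prop}

In the second, both pulses are solitons and essentially all of the mass is transferred.

\begin{prop}[Acceleration of two solitons]\label{prop:two}
For all large $N$ there are a Schwartz solution $W_N$ of \eqref{eq:GT} with $\|W_N\|^2=2$ and a time $N^2/2\le\tau_N'\le N^{2+o(1)}$ such that, as $N\to\infty$:

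\noindent{\rm(i)} on $[0,\tau_N']$, $W_N(t)$ stays within $o(1)$ in $L^2$ of the set of sums of two ground states of norm one;

\noindent{\rm(ii)} $\|W_N(0)\|_{H^s}\le N^{(s-1/2)_++o(1)}$ for every $s\ge0$;

\noindent{\rm(iii)} $\|\Pi_{N/2}W_N(t)\|^2=2-o(1)$ for $\tau_N'-N^2/4\le t\le\tau_N'$.
\end{prop}

Section \ref{sec:multi} contains the multi-linear tools, chiefly a family of virial identities. The two propositions are proved in Sections \ref{sec:weak} and \ref{sec:two}, and the theorems in Section \ref{sec:main}. The use of Baire category in this subject goes back to \cite{Hani,GG}.

\section{Multi-linear estimates}\label{sec:multi}

The scalar product is antilinear in its first entry. Put $q_r(v)=T_{-r}(|T_rv|^2T_rv)$, so that $Q(v)=\int_0^1q_r(v)\,dr$. With $r(t)=\int_0^td\in[0,1]$, the substitution $v=T_{-r(t)}u$ turns \eqref{eq:NLS} into
\begin{equation}\label{eq:interaction}
 v_t=iq_{r(t)}(v).
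\end{equation}
Equation \eqref{eq:GT} is invariant under translations, boosts, the reflection $\tilde g(x)=g(-x)$ and the scaling $u\mapsto\delta u(\delta^2t)$. The antilinear involution $\cJ v=T_{-1}\bar v$ commutes with $Q$ and $\Pi_K$ and preserves $\cQ$. Hence $\cJ u(-t)$ solves \eqref{eq:GT} whenever $u(t)$ does.

We use the following bounds from \cite[Section 2]{HL09}, where $[f,g]=\|T_rf\,T_rg\|_{L^2([0,1]\times\R)}$:
\begin{equation}\label{eq:bilinear}
 [f,g]\lesssim\|f\|\|g\|,\qquad
 [f,g]\lesssim\operatorname{dist}(\operatorname{supp}\hat f,\operatorname{supp}\hat g)^{-1/2}\|f\|\|g\| .
\end{equation}
They hold with any bounded interval in place of $[0,1]$. The proof of \cite[Lemma 3.1]{HL09} shows that for every $v\in L^2$, with $\alpha(s)=\|1_{\{|x|>s\}}v\|$,
\begin{equation}\label{eq:tail}
 \|1_{\{|x|>3s\}}Q(v)\|\lesssim\big(\alpha(s)^2+s^{-1/2}\|v\|^2\big)\alpha(s),
\end{equation}
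and that the same holds with $D$ in place of $x$. Finally, $Q(f_1,f_2,f_3)$ vanishes for $|x|>3s$ if all $f_j$ vanish for $|x|>s$, and likewise in Fourier space. This quasi-locality, also from \cite{HL09}, gives
\begin{equation}\label{eq:tame}
 \|\la x\ra^kQ(f_1,f_2,f_3)\|\lesssim\sum_i\|\la x\ra^kf_i\|\prod_{j\ne i}\|f_j\|
\end{equation}
for $k\ge0$, and the same bound with $\la D\ra^k$. So \eqref{eq:GT} is an ordinary differential equation in $L^2$ whose flow preserves $\cS(\R)$.

Let $\chi$ be real with $\chi'\in C_c^\infty(\R)$, and let $F(k)=\lambda\chi(k/\lambda)$ with $\lambda>0$. Define
\begin{gather*}
 m=\int_0^1\!\int_0^1F''\big(k_1+\sigma(k_2-k_1)+\tau(k_4-k_1)\big)\,d\sigma\,d\tau,\\
 \Lambda(f_1,\dots,f_4)=\frac1{2\pi}\int\delta(k_1-k_2+k_3-k_4)\,m\,
 \ol{\hat f_1(k_1)}\hat f_2(k_2)\ol{\hat f_3(k_3)}\hat f_4(k_4)\,dk ,
\end{gather*}
and $\Lambda(u)=\Lambda(u,u,u,u)$. For $0\le\kappa<1/2$ and $0\le r\le1$ put
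\[
 \omega=(1-2\kappa r)^{-1},\qquad\cT_r^\kappa=T_{\omega r}\,e^{i\kappa x^2/2}.
\]
The pseudo-conformal symmetry of the free evolution reads
\begin{equation}\label{eq:lens}
 \cT_r^\kappa u(x)=\omega^{-1/2}e^{i\kappa x^2/(2\omega)}(T_ru)(x/\omega).
\end{equation}

\begin{lemma}[Virial identities]\label{lem:virial}
{\rm(i)} One has $|m|\lesssim(\lambda+\max|k_j|)^{-1}$, and $m=0$ if all $k_j$ lie in an interval on which $F$ is affine. Moreover, for each $i$,
\begin{equation}\label{eq:Lambda-bound}
 |\Lambda(f_1,\dots,f_4)|\lesssim\min\big(\|f_i\|,\ \lambda^{-1/2}\|\hat f_i\|_{L^1}\big)\prod_{j\ne i}\|f_j\| .
\end{equation}

\noindent{\rm(ii)} There is a complex measure $\mathfrak m$ on $\R^4$, depending only on $\chi$ and with all absolute moments finite, such that
\begin{equation}\label{eq:Lambda-rep}
 \Lambda(f_1,\dots,f_4)=\frac1\lambda\iint\ol{f_1(x+\tfrac{b_1}\lambda)}f_2(x+\tfrac{b_2}\lambda)\ol{f_3(x+\tfrac{b_3}\lambda)}f_4(x+\tfrac{b_4}\lambda)\,dx\,\mathfrak m(db).
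\end{equation}

\noindent{\rm(iii)} For $u\in L^2$,
\begin{equation}\label{eq:virial}
 8\re\la F(D+\kappa x)u,iQ(u)\ra
 =(1-2\kappa)\Lambda(\cT_1^\kappa u)-\Lambda(\cT_0^\kappa u)+2\kappa\int_0^1\Lambda(\cT_r^\kappa u)\,dr .
\end{equation}
\end{lemma}

\begin{proof}
The argument of $F''$ lies in the convex hull of the $k_j$. Let $\ell=\max(|k_2-k_1|,|k_4-k_1|)$. Then $|m|\le\min(\|F''\|_\infty,\|F''\|_1/\ell)$, and $m=0$ unless $\max|k_j|\lesssim\lambda+\ell$. This gives the claims on $m$. For \eqref{eq:Lambda-bound}, fix $k_i$ and one other frequency and apply the Cauchy--Schwarz inequality in the remaining one. Then use Hilbert's inequality, or the Cauchy--Schwarz inequality again. Part (ii) follows by writing $\chi''$ as a Fourier integral.

For (iii) we may take $u\in\cS$. Put $\Omega=k_1^2-k_2^2+k_3^2-k_4^2=2(k_2-k_1)(k_4-k_1)$. Then $F(k_1)-F(k_2)+F(k_3)-F(k_4)=m\Omega/2$, so symmetrizing in the four frequencies gives
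\[
 2\re\la F(D)w,iq_\rho(w)\ra=\tfrac14\partial_\rho\Lambda(T_\rho w).
\]
Take $w=e^{i\kappa x^2/2}u$ and $\rho=\omega r$. By \eqref{eq:lens}, $q_\rho(w)=\omega^{-1}e^{i\kappa x^2/2}q_r(u)$. Since $d\rho/dr=\omega^2$, we obtain
\[
 2\re\la F(D+\kappa x)u,iq_r(u)\ra=\tfrac14(1-2\kappa r)\,\partial_r\Lambda(\cT_r^\kappa u).
\]
Integration by parts over $0\le r\le1$ yields \eqref{eq:virial}.
\end{proof}

The case $\kappa=0$ limits the speed at which mass can move in frequency. Let
\[
 B_K(u)=\iint\frac{|\hat u(k)||\hat u(k')|}{K+|k|+|k'|}\,dk\,dk'\lesssim\|u\|^2 .
\]

\begin{lemma}[Slow transport]\label{lem:transport}
Let $u$ solve \eqref{eq:GT} on an interval $J$, and put $\beta=K^{-1}\int_JB_K(u(t))\,dt$. For all $t,t'\in J$ and $n\ge1$,
\[
 \|\Pi_{2K}u(t)\|^2\lesssim_n\|\Pi_{K/6^n}u(t')\|^2+\beta^n\|u\|^2 .
\]
\end{lemma}

\begin{proof}
Take $\lambda=K$ and $0\le\chi\le1$ with $\chi=0$ on $[-1,1]$ and $\chi=1$ outside $[-2,2]$. If $m\ne0$, then some $|k_j|$ exceeds $K$, so at least two of them exceed $K/3$. Applying the Cauchy--Schwarz inequality to these two in \eqref{eq:virial} gives
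\[
 \Big|\frac d{dt}\la u,\chi(D/K)u\ra\Big|\lesssim K^{-1}B_K(u)\,\|\Pi_{K/3}u\|^2 .
\]
Hence $\sup_J\|\Pi_{2K}u\|^2\le\|\Pi_Ku(t')\|^2+C\beta\sup_J\|\Pi_{K/3}u\|^2$. We may assume $\beta\le1$. Now iterate, using $B_{K/6}\le6B_K$.
\end{proof}

\begin{cor}\label{cor:upper}
Solutions of \eqref{eq:GT} obey $\|u(t)\|_{H^s}\lesssim_s\|u(0)\|_{H^s}+\|u(0)\|^{1+2s}|t|^s$ for $s>0$.
\end{cor}

\begin{proof}
Use Lemma \ref{lem:transport} with $t'=0$, $n>2s$ and $\beta\lesssim\|u\|^2|t|/K$. Integrate against $K^{2s-1}dK$ over $K\ge\|u\|^2|t|$.
\end{proof}

The next lemma replaces the missing non-degeneracy of ground states. It extends the self-consistency argument of \cite{HL09} to near maximizers.

\begin{lemma}[Near maximizers]\label{lem:near}
There are $E_0>0$ and a bounded set $\cB\subset\cS(\R)$ with the following property. Let $\|v\|=1$ and $E=P-\cQ(v)\le E_0$, and let $y$ be a median of $|v|^2$. Then there are $\xi\in\R$ and $\phi_0\in\cB$ such that
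\[
 v=\phi+\eta,\qquad\phi(x)=e^{i\xi x}\phi_0(x-y),\qquad\|\eta\|\lesssim\sqrt E .
\]
\end{lemma}

\begin{proof}
The functional $P\|w\|^4-\cQ(w)$ is non-negative, equals $E$ at $v$, and has bounded second derivative on bounded sets. Its gradient at $v$ is therefore $O(\sqrt E)$, that is, $\|Pv-Q(v)\|\lesssim\sqrt E$.

Translate so that $y=0$. Maximizing sequences are precompact up to translations and boosts \cite{HL12}. So, given $\eps>0$, we can choose $E_0$ and $s_0\ge\eps^{-4}$ such that, after a boost, $v$ and $\hat v$ have norm at most $\eps$ outside $[-s_0,s_0]$. By \eqref{eq:tail}, the numbers $\alpha_n=\alpha(3^ns_0)$ satisfy
\[
 \alpha_{n+1}\le C(\alpha_n^2+3^{-n/2}\eps^2)\alpha_n+C\sqrt E .
\]
Fix $\eps$ with $8C\eps^2\le1$. As long as $\alpha_{n+1}\ge2C\sqrt E$, induction gives $\alpha_n\le2^{-n}\eps$ and $\alpha_{n+1}\le\frac123^{-n/2}\alpha_n$. Since $\alpha$ is monotone,
\[
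 \alpha(s)\lesssim e^{-c\log^2s}+\sqrt E\qquad\text{for }s\ge1 .
\]
The tails of $\hat v$ obey the same bound.

If $E=0$, take $\phi_0=v$. Otherwise define $\ell\ge1$ by $e^{-c\log^2\ell}=\sqrt E$ and put $\phi_0=\theta(x/\ell)\theta(D/\ell)v$, where $\theta\in C_c^\infty$ equals one on $[-1,1]$. Then $\|v-\phi_0\|\lesssim\sqrt E$. For $1\le s\lesssim\ell$ the tails of $v$ and $\hat v$ are $O_n(s^{-n})$ for every $n$. Hence $\|\la x\ra^n\phi_0\|+\|\la D\ra^n\phi_0\|\lesssim_n1$, which bounds $\phi_0$ in $\cS$.
\end{proof}

We also need the interaction of such a pulse with its mirror image. For $\phi=e^{i\xi x}\phi_0(x-y)$ put
\begin{gather*}
 X=[\phi,\tilde\phi]^2,\qquad\Gamma=\iint_{x+x'<0}|\phi(x)|^2|\phi(x')|^2\,dx\,dx',\\
 Y(r)=\sup_{|a|\le\xi^{-1/2}}\int|T_r\phi(x+a)|^2|T_r\tilde\phi(x)|^2\,dx .
\end{gather*}

\begin{lemma}[Overlap]\label{lem:overlap}
Let $\phi_0$ lie in a bounded subset of $\cS$, and let $y\ge0$, $\xi\ge1$. For every $n$ one has $\Gamma\lesssim_n\la y\ra^{-n}$ and
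\[
 \xi\,|4\xi X-\Gamma|+\xi\,|4\xi^2\partial_\xi X+\Gamma|+Y(0)+\xi\int_0^1Y(r)\,dr\lesssim_n\xi^{1/10}\Gamma+\xi^{-n}.
\]
\end{lemma}

\begin{proof}
Let $\Psi_r(x,x')=T_r\phi_0(x-y)\,T_r\phi_0(x'-y)$ and $p(r,\sigma)=\int|\Psi_r(x,-\sigma-x)|^2dx$. Then $p$ and its $r$-derivatives are Schwartz functions of $\sigma+2y$, uniformly for $0\le r\le1$. We have $\Gamma=\int_0^\infty p(0,\sigma)\,d\sigma$, which proves the first claim. By Galilei invariance, the integral in the definition of $Y(r)$ equals $p(r,4r\xi-a)$. Thus
\begin{gather*}
 4\xi X=\int_0^{4\xi}p\Big(\frac\sigma{4\xi},\sigma\Big)d\sigma,\\
 \xi\partial_\xi(4\xi X)=4\xi\,p(1,4\xi)-\int_0^{4\xi}\frac\sigma{4\xi}\,(\partial_rp)\Big(\frac\sigma{4\xi},\sigma\Big)d\sigma .
\end{gather*}

On the half-plane $x+x'<0$, the function $\Psi_0$ has $L^2$ norm $\Gamma^{1/2}$. All its derivatives, multiplied by any power of $x+x'$, are bounded in $L^2$ there. By interpolation on the half-plane they are $O_\theta(\Gamma^{1/2-\theta})$ for every $\theta>0$. Since $\partial_r\Psi_r=i\Delta\Psi_r$, it follows that for all $j,l,l'$,
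\[
 |\partial_r^l\partial_\sigma^{l'}p(0,0)|+\int_0^\infty\sigma^j|\partial_r^l\partial_\sigma^{l'}p(0,\sigma)|\,d\sigma\lesssim\Gamma^{1-2\theta}\le\xi^{1/10}\Gamma+\xi^{-n-1},
\]
if $\theta$ is small. Now expand $p(\sigma/4\xi,\sigma-a)$ and $(\partial_rp)(\sigma/4\xi,\sigma)$ by Taylor's formula at $(0,\sigma)$, to an order so high that the remainders are $O(\xi^{-n-1}\la\sigma\ra^{-3})$. All the stated bounds follow.
\end{proof}

\section{Acceleration of a weak pulse}\label{sec:weak}

From now on, \emph{negligible} means $O(N^{-n})$ for every $n$. Fix a ground state $f$ with $P\|f\|^2=1$, so that $Q(f)=f$. It is a Schwartz function \cite{HL09} and is real analytic \cite{EHL}. Hence $\Phi(x)=\int_x^\infty|f|^2$ is positive and strictly decreasing. We produce growth for negative times and reverse time at the end.

Define complex linear operators $\cK g=Q(f,f,g)$ and $\cM g=Q(f,\bar g,f)$, and put
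\[
 \cL g=g-2\cK g-\cM\bar g .
\]
If $u=e^{it}(f+g)$ solves \eqref{eq:GT} and $\|g\|\le1$, then $g_t=-i\cL g+O(\|g\|^2)$. Let $S(t)$ be the real linear group generated by $-i\cL$.

\begin{lemma}\label{lem:linear}
One has $\|\partial_tS(t)g\|\lesssim\|g\|$ and $\|S(t)g\|\lesssim\la t\ra\|g\|$.
\end{lemma}

\begin{proof}
The operator $\cL$ is symmetric for $(\cdot,\cdot)=\re\la\cdot,\cdot\ra$. Since $f$ minimizes $P\|w\|^4-\cQ(w)$, we have $\cL_+=\cL+2P(f,\cdot)f\ge0$. The linear flow conserves $(g,\cL g)$. It also conserves $(f,g)$, because $\cL(if)=0$. So $\|\cL_+g\|^2\le\|\cL_+\|(g,\cL_+g)$ stays bounded by $C\|g(0)\|^2$, and so does $\|\cL g\|^2$.
\end{proof}

Next we build an approximate eigenfunction with a complex eigenvalue and a source at low frequency. The use of complex WKB states for this purpose is in the spirit of Davies \cite{Davies}. For an operator $B$ we write $\bar Bg=\ol{B\bar g}$.

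\begin{lemma}[Pseudomode]\label{lem:pseudo}
There is $c>0$ with the following property. Let $k\ge1$, let $N$ be large depending on $k$, and put $z=N^{-1}+iN^{-2}$. Then there are $a,b,\varrho\in C_c^\infty(\R)$ with
\begin{gather*}
 \|(2\cK-z)a+\cM b-\varrho\|+\|(2\bar\cK+z-2)b+\bar\cM a\|\le N^{-10},\\
 \|\varrho\|_{\cX^{k,k}}\le N^{-5/4},\qquad\|\Pi_{cN}(a+\bar b)\|\ge c .
\end{gather*}
\end{lemma}

\begin{proof}
\emph{Step 1: symbols.} Put $V(r,\cdot)=T_{-r}|T_rf|^2$ and $W(r,\cdot)=T_{-r}(T_rf)^2$. The operators $\cK$ and $\cM$ multiply the plane wave $e^{ix\xi}$ by the bounded symbols
\[
 \int_0^1V(r,x+2r\xi)\,dr\qquad\text{and}\qquad\int_0^1e^{2ir\xi^2}W(r,x+2r\xi)\,dr .
\]
The symbols of $\bar\cK$ and $\bar\cM$ are obtained by conjugation and $\xi\mapsto-\xi$. In the first integral, substitute $\sigma=2r|\xi|$ and expand $V$ in its first argument at $0$. In the second, integrate by parts repeatedly. For $\xi\ge1$ and every $J$, each of the four symbols then has the form
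\begin{equation}\label{eq:symbol}
 \sum_{j=1}^Jb_j(x)\xi^{-j}+O\big(\la x\ra^{C_J}\xi^{-J}\big),
\end{equation}
where the $b_j$ and their derivatives are polynomially bounded. For $\cM$ and $\bar\cM$ one has $b_1=0$, and $b_j(x)$ is a quadratic expression in derivatives of $f,\bar f$ at $x$. For $\cK$ the coefficients are
\[
 k_{j+1}(x)=\frac1{2^{j+1}j!}\int_0^\infty\sigma^j\,\partial_r^jV(0,x+\sigma)\,d\sigma .
\]
Since $\im\partial_rV(0,\cdot)=-(|f|^2)''$, we find
\begin{equation}\label{eq:k12}
 2k_1=\Phi,\qquad2k_2=\varkappa\Phi+\tfrac i2\Phi'\quad\text{with $\varkappa$ real.}
\end{equation}

\emph{Step 2: amplitudes.} Put $\eps=1/(5k)$ and $p=N\Phi$, and let
\[
 I=\{x\ge-\log^2N:\ p(x)\ge N^\eps\}.
\]
This is an interval on which $|x|\le N^{o(1)}$. Let $\cA$ be the algebra of families of smooth functions on $I$ whose derivatives of each order $\ge0$ are bounded by $N^{o(1)}$. The letter $\cP$ stands for any differential operator of order independent of $N$ with coefficients in $\cA$.

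Interpolation on half-lines gives $\|\la\cdot\ra^jf^{(l)}\|_{L^2(x,\infty)}\lesssim_\theta\Phi(x)^{1/2-\theta}$ for all $\theta>0$, and $\Phi\ge1/N$ on $I$. Therefore $\Phi'$ and the coefficients of $\cK$ and $\cM$ belong to $\Phi\cA$. In particular, $p'/p$ and $\varkappa$ lie in $\cA$, and $p^{-1}\in N^{-\eps}\cA$. Define
\[
 \cE(x)=\Phi(x)^{1/2}\exp\int_0^x(ip+\Phi+i\varkappa).
\]
Then $|\cE|\lesssim\Phi^{1/2}$, and $\cE$ is negligible near the left end of $I$. Also
\[
 D(\cE C)=\cE(p+\alpha+D)C,\qquad\alpha=\varkappa-i\Phi-\frac{i\Phi'}{2\Phi}\in\cA .
\]
The operator $\cR=\sum_{j=0}^n(-p^{-1}(\alpha+D))^jp^{-1}$ satisfies $(p+\alpha+D)\cR=1+p^{-n-1}\cP$.

\emph{Step 3: action on WKB states.} Let $B$ be one of the four operators, and let $C\in\cA$ be smooth on $\R$ and supported in $I$. We claim that for $J,n$ large in terms of $\eps$,
\begin{equation}\label{eq:action}
 B(\cE C)=\cE\sum_{j=1}^Jb_j\cR^jC+O_{L^2}(N^{-20}).
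\end{equation}
Let $g=\cE C$. By non-stationary phase, $\hat g(\xi)=O_l((N\la\xi\ra)^{-l})$ for every $l$ if $\xi\le N^\eps/2$ or $\xi\ge N^2$. Put $g_+=1_{\{D>N^\eps/2\}}g$. Then \eqref{eq:symbol} gives
\[
 Bg=\sum_{j=1}^Jb_jD^{-j}g_++O\big(\la x\ra^{C_J}N^{3-J\eps}\big).
\]
Moreover $D^j(\cE\cR^jC)-g\in N^{-n\eps}\cE\cA$. Applying $D^{-j}1_{\{D>N^\eps/2\}}$, and using non-stationary phase again, we get $D^{-j}g_+=\cE\cR^jC+O_{L^2}(N^{1-n\eps})$. Choosing first $J$ and then $n$ proves \eqref{eq:action} on a region $|x|\le N^{\eps'}$ with some small $\eps'>0$. Outside this region $Bg$ is negligible by \eqref{eq:tame}, and the main term vanishes.

We now evaluate the operators $\sum b_j\cR^j$. We have
\[
 \cR=p^{-1}-p^{-2}(\alpha+D+i\Phi'/\Phi)+p^{-3}\cP .
\]
Together with \eqref{eq:k12} and $\Phi/(Np)=N^{-2}$, this yields the correspondences
\begin{gather*}
 2\cK-z\ \leftrightarrow\ \frac1{Np}\big(i\partial_x+p^{-1}\cP\big),\qquad
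 \cM\ \leftrightarrow\ \frac1{Np}\,\cP,\\
 \bar\cK\ \leftrightarrow\ p^{-1}\cP,\qquad\bar\cM\ \leftrightarrow\ p^{-2}\cP .
\end{gather*}

\emph{Step 4: solution.} Let $a=\cE C$. A truncated Neumann series gives a differential operator $\mathcal W=p^{-2}\cP$ such that $b=\cE\mathcal WC$ solves $(2\bar\cK+z-2)b+\bar\cM a=O(N^{-15})$. Then, for a fixed operator $\cP_0$,
\[
 (2\cK-z)a+\cM b=\frac\cE{Np}\big(i\partial_x+p^{-1}\cP_0\big)C+O(N^{-15}).
\]
Define $C_0=1$ and $C_{l+1}=i\int_0^xp^{-1}\cP_0C_l$ on $I$. Then $C_l\in N^{-l\eps}\cA$. A sufficiently long sum $C^\sharp=\sum C_l=1+o(1)$ is annihilated by $i\partial_x+p^{-1}\cP_0$ up to $N^{-15}\cA$.

Let $\theta$ be smooth, with $\theta=0$ on $(-\infty,1]$ and $\theta=1$ on $[2,\infty)$. Take
\[
 C=\theta(p/N^\eps)\,\theta(x+\log^2N)\,C^\sharp\in\cA .
\]
The second cutoff produces a negligible error. The first produces a term $\varrho\in N^{-1}\cE\cA$ supported where $N^\eps\le p\le2N^\eps$. There $|\cE|\lesssim N^{(\eps-1)/2}$, and each derivative costs $N^{\eps+o(1)}$. Recalling the factor $p^{-1}$, we get
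\[
 \|\varrho\|_{\cX^{k,k}}\le N^{-3/2+k\eps+o(1)}\le N^{-5/4}.
\]

Finally, fix $0\le\varphi\in C_c^\infty(0,1)$, $\varphi\ne0$. Up to a negligible error, $\varphi\cE$ has frequencies larger than $N\Phi(1)/2$. Since $\|b\|=o(1)$, we have $|\la\varphi\cE,a+\bar b\ra|\gtrsim1$. This gives the last claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:weak}]
\emph{The linear flow.} For $t\ge0$ put $G(t)=e^{i(z-1)t}a+\ol{e^{i(z-1)t}b}$. By Lemma \ref{lem:pseudo},
\[
 iG_t-\cL G=e^{i(z-1)t}\varrho+O(N^{-10}e^{-t/N^2}).
\]
As $G$ decays exponentially, Duhamel's formula and Lemma \ref{lem:linear} give
\[
 a+\bar b=\int_0^{N^2\log^2N}S(-t)\big[ie^{i(z-1)t}\varrho\big]\,dt+O(N^{-6}).
\]
So there are $\tau_N\le N^2\log^2N$ and a unimodular multiple $g_N$ of $N^{5/4}\varrho$ with
\[
 \|g_N\|_{\cX^{k,k}}\le1,\qquad\|\Pi_{cN}S(-\tau_N)g_N\|\gtrsim N^{-3/4}.
\]
By \eqref{eq:tame}, $S(t)$ is bounded on $H^1$ for $|t|\le4$, which forces $\tau_N\ge4$. By Lemma \ref{lem:linear},
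\begin{equation}\label{eq:signal}
 \|\Pi_{cN}S(-t)g_N\|\ge2N^{-1}\qquad\text{for }\tau_N\le t\le\tau_N+N^{-1}.
\end{equation}
Letting $k\to\infty$ sufficiently slowly with $N$, we may assume that $(g_N)$ is bounded in $\cS$.

\emph{Approximate solutions.} Let $w=f+N^{-10}g_N$ and $T=N^2\log^2N+1$. Suppose that $U\colon[-T,0]\to L^2$ is continuous and
\begin{equation}\label{eq:approx}
 \Big\|U(t)-w-i\int_0^tQ(U)\Big\|\le N^{-16}.
\end{equation}
Write $w+i\int_0^tQ(U)=e^{it}(f+g)$. As long as $\|g\|\le1$, we have $g_t=-i\cL g+O(\|g\|^2+N^{-16})$. Therefore
\[
 \|g(t)-N^{-10}S(t)g_N\|\lesssim T^2\big(\sup_{[t,0]}\|g\|^2+N^{-16}\big).
\]
By continuity, $\|g\|\le N^{-8+o(1)}$ on $[-T,0]$, and the left side is at most $N^{-12+o(1)}$. With \eqref{eq:signal} we get $\|\Pi_{cN}U(-t)\|\ge N^{-11}$ for $\tau_N\le t\le\tau_N+N^{-1}$.

Put $w_N=\cJ w$, which converges in $\cS$ to the ground state $\cJ f$. By time reversal, the same lower bound holds at positive times for every $U$ which satisfies \eqref{eq:approx} on $[0,T]$ with $w_N$ in place of $w$. After scaling, this proves all claims for \eqref{eq:GT}.

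\emph{Averaging.} Let $v$ solve \eqref{eq:interaction} with the allowed perturbations. Then $\|v(t)\|\lesssim\delta$ for $\delta^2t\le T$. On each interval $[n,n+1]$, the function $r(t)$ traverses $[0,1]$ once at unit speed. The Strichartz estimates show that $T_{r(t)}v(t)$ differs from $T_{r(t)}v(n)$ by $O(\delta^3)$ in $L^\infty_tL^2_x\cap L^6_{t,x}$. Inserting this into Duhamel's formula gives
\[
 v(n+1)-v(n)=iQ(v(n))+O(\delta^5)=i\int_n^{n+1}Q(v)\,dt+O(\delta^5).
\]
Hence $U(t)=\delta^{-1}v(t/\delta^2)$ satisfies \eqref{eq:approx} with $w_N$ in place of $w$ and with error $O(\delta^2T)\le N^{-16}$. This proves \eqref{eq:weak} for \eqref{eq:NLS}.
\end{proof}

\section{Acceleration of two solitons}\label{sec:two}

We start two solitons at the frequencies $\pm N$, show that they must descend, and then reverse time. In this direction, conservation of $\cQ$ bounds their interaction from below, however the pulses deform.

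\begin{proof}[Proof of Proposition \ref{prop:two}]
Fix a small $\eps>0$. We will choose a small $\nu>0$, then a large $y_0$, and then let $N\to\infty$. Implicit constants do not depend on $\nu$ and $y_0$ unless indicated. Negligible and $o(1)$ terms may depend on them.

Let $f$ be a ground state with $\|f\|=1$ and median zero. Let $v_0$ be obtained from $e^{iNx}f(x-y_0)$ by a smooth cutoff to the frequencies $|k-N|\le N/2$, followed by normalization. These two functions differ negligibly. Let $u$ be the even Schwartz solution of \eqref{eq:GT} with datum $v_0+\tilde v_0$, and put
\[
 v=1_{\{D>0\}}u,\qquad E=P-\cQ(v),\qquad h=\cQ(u)-2P .
\]
Then $u=v+\tilde v$ and $\|v\|=1$ for all $t$, and $h$ is constant. By Lemma \ref{lem:overlap}, $Nh$ converges to the value of $\Gamma$ for $f(\cdot-y_0)$, which is positive since $f$ is analytic. The function $v(t)$ cannot vanish on an interval, so $|v(t)|^2$ has a unique median $y(t)$, which is continuous in $t$.

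Let $\chi$ be even and non-decreasing on $[0,\infty)$, with $\chi'\in C_c^\infty$ and $\chi(k)=k$ on $[1/2,2]$. Put $F_\lambda=\lambda\chi(\cdot/\lambda)$. We measure the frequency of the pulses by the solution $\lambda(t)$ of
\begin{equation}\label{eq:lambda}
 \la u,F_\lambda(D)u\ra=2\lambda,\qquad\lambda(0)=N+O(1).
\end{equation}
Suppose that $E\le E_0$ and $\lambda\ge N^\eps$, and write $v=\phi+\eta$ as in Lemma \ref{lem:near}. Then \eqref{eq:lambda} gives $\xi/\lambda=1+O(\sqrt E+\lambda^{-1})$. The function $\partial_\lambda F_\lambda$ is bounded and vanishes for $\lambda/2\le|k|\le2\lambda$, so $\la u,\partial_\lambda F_\lambda(D)u\ra$ is $O(E)$ up to a negligible error. After decreasing $E_0$, the implicit function theorem defines a $C^1$ function $\lambda(t)$.

Let $[0,t_*)$ be the maximal interval on which
\begin{equation}\label{eq:boot}
 E<E_0,\qquad\lambda>N^\eps,\qquad y_0/2<y<N^{\eps/10}.
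\end{equation}
On this interval $u=\phi+\tilde\phi+\zeta$ with $\|\zeta\|^2\lesssim E$. Up to negligible errors, the functions $e^{i\kappa x^2/2}\phi$, $0\le\kappa\le1/2$, have their frequencies in $|k-\lambda|\le\lambda/10$. We call $\phi$ and $\tilde\phi$ the \emph{pulses}, and use $X,Y,\Gamma$ as in Lemma \ref{lem:overlap}.

\emph{Step 1: the energy.} Expanding and using the frequency supports gives
\[
 \cQ(u)=2\cQ(v)+4[v,\tilde v]^2+8\re\la\tilde v,Q(v)\ra .
\]
By \eqref{eq:bilinear}, up to negligible errors,
\[
 [v,\tilde v]=\sqrt X+O(\lambda^{-1/2}\sqrt E+E),\qquad[\tilde v,\phi]=\sqrt X+O(\lambda^{-1/2}\sqrt E).
\]
Insert $v=\phi+\eta$ into $Q(v)$. The term without $\eta$ is negligible. In a term with one $\eta$, only frequencies of $\eta$ at distance $\gtrsim\lambda$ from those of $\phi$ contribute, so the term is $O([\tilde v,\phi]\lambda^{-1/2}\sqrt E)$. The terms with two or three factors $\eta$ are $O(\lambda^{-1/2}E+E^{3/2})$. Thus, up to a negligible error,
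\[
 h+2E=4X+O\big((\lambda^{-1/2}+\sqrt E)(X+E)\big).
\]
For small $E_0$, Lemma \ref{lem:overlap} now gives
\begin{equation}\label{eq:energy}
 h+E\lesssim\Gamma/\lambda,\qquad\Gamma\lesssim_ny^{-n}.
\end{equation}
Since $h\gtrsim_{y_0}1/N$, negligible errors can be dropped from now on, and
\begin{equation}\label{eq:room}
 \lambda\lesssim_{y_0}N,\qquad y\le N^{o(1)},\qquad E\lesssim1/\lambda .
\end{equation}

\emph{Step 2: the frequency moves slowly.} By \eqref{eq:lambda} and \eqref{eq:virial} with $\kappa=0$, we have $|\dot\lambda|\lesssim|\Lambda(u)|+|\Lambda(T_1u)|$. Insert $u=\phi+\tilde\phi+\zeta$, and let $j$ be the number of factors $\zeta$ in a term.

The terms with $j\ge3$ are $O(\lambda^{-2})$ by \eqref{eq:Lambda-bound}. Those with $j=1,2$ are $O(\lambda^{-1}\sqrt E)$ by \eqref{eq:Lambda-rep}. The terms with four equal pulses are negligible, since $F_\lambda$ is affine on their frequencies. The remaining terms are $O(\lambda^{-1}y^{-1})$ by \eqref{eq:Lambda-rep}, since the pulses are at least $2y$ apart. Hence
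\begin{equation}\label{eq:slow}
 |\dot\lambda|\lesssim(y_0\lambda)^{-1}.
\end{equation}

\emph{Step 3: the pulses drift apart.} Put $\kappa_1=\frac12-2\nu$, $\kappa_2=\frac12-\nu$, and
\[
 A=\frac1{2\nu}\big(F_\lambda(D+\kappa_2x)-F_\lambda(D+\kappa_1x)\big),\qquad I(t)=\la u,Au\ra .
\]
The operator $A$ commutes with reflection and has norm $O(\lambda/\nu)$, and $A\phi=\frac12x\phi$ up to a negligible error. So \eqref{eq:room} gives
\begin{equation}\label{eq:Iy}
 I=y+O(1/\nu).
\end{equation}
With $\cV(u)=2\re\la Au,iQ(u)\ra$ we have $\dot I=\cV(u)+\dot\lambda\la u,(\partial_\lambda A)u\ra$. The operator $\partial_\lambda A$ has norm $O(1/\nu)$ and is negligible on the pulses. By \eqref{eq:energy} and \eqref{eq:slow}, the second term is $O(\Gamma/(\nu y_0\lambda^2))$.

Write $\cV(u)$ as $1/(8\nu)$ times the difference of the right sides of \eqref{eq:virial} for $\kappa_2$ and $\kappa_1$, and expand as in Step 2. The terms with $j=0$ add up to $\cV(\phi+\tilde\phi)$. Boost invariance gives $\re\la x\phi,iQ(\phi)\ra=0$. Using the frequency supports and Lemma \ref{lem:overlap}, we obtain
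\[
 \cV(\phi+\tilde\phi)=4\re\la x\phi,iQ(\tilde\phi,\tilde\phi,\phi)\ra=-\partial_\xi X=\big(\tfrac14+o(1)\big)\Gamma\lambda^{-2},
\]
where the first equality holds up to a negligible error.

We estimate the other terms without the prefactor $1/(8\nu)$. The Fourier transform of $\cT_r^\kappa\phi$ is bounded in $L^1$. By \eqref{eq:Lambda-bound} and \eqref{eq:energy}, the terms with $j\ge3$ are therefore
\[
 O(\lambda^{-1/2}E^{3/2}+E^2)=O\big(\Gamma/(y_0\lambda^2)\big).
\]
The terms with $j=1$ and three equal pulses are negligible by Lemma \ref{lem:virial}(i). For all remaining terms we use \eqref{eq:Lambda-rep}. The region $|b|>\lambda^{1/4}$ contributes negligibly, so all shifts are $O(\lambda^{-3/4})$. There are three kinds of terms.

(a) \emph{The end point $r=1$.} By \eqref{eq:lens}, the functions $\cT_1^\kappa\phi$ and $\cT_1^\kappa\tilde\phi$ are at distance $\gtrsim\lambda$. Terms containing both are negligible. The others have $j=2$ and are bounded by
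\[
 (1-2\kappa)\lambda^{-1}\|\cT_1^\kappa\phi\|_\infty^2E\lesssim\nu^2E/\lambda\lesssim\nu^2\Gamma\lambda^{-2}.
\]

(b) \emph{The end point $r=0$.} Here we use the difference between $\kappa_2$ and $\kappa_1$. The four chirps in \eqref{eq:Lambda-rep} combine to a phase factor, and its values for $\kappa_1$ and $\kappa_2$ differ by $O(\la x\ra\la b\ra^2/\lambda)$. We put the weight $\la x\ra$ on one pulse, which costs a factor $y=N^{o(1)}$. The terms with $j=2$ are then $O(y\lambda^{-2}E)$. The terms with $j=1$ contain both pulses and are $O(y\lambda^{-2}\sqrt{Y(0)E})$. By Lemma \ref{lem:overlap} and \eqref{eq:energy}, both are $o(\Gamma\lambda^{-2})$.

(c) \emph{The integral over $r$.} In the variable $\rho=\omega r$, we integrate a product of four shifted free waves with data $e^{i\kappa x^2/2}\phi$, $e^{i\kappa x^2/2}\tilde\phi$ or $e^{i\kappa x^2/2}\zeta$. The interval has length at most $1/(2\nu)$ and $dr\le d\rho$. So \eqref{eq:bilinear} applies, with constants depending on $\nu$.

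Let $j=2$. If the two pulses are different, we pair them. If they are equal, say to $\phi$, then $m=0$ unless one of the other two frequencies lies outside $[\lambda/2,2\lambda]$. We split off that part of $e^{i\kappa x^2/2}\zeta$ and pair it with a pulse. In both cases the term is $O_\nu(\lambda^{-3/2}E)$.

Let $j=1$, and say that $\phi$ occurs twice and $\tilde\phi$ once. The fourth frequency must then be close to $-\lambda$ or $3\lambda$. We pair $\zeta$ with one copy of $\phi$, and $\tilde\phi$ with the other. By \eqref{eq:bilinear}, \eqref{eq:lens} and Lemma \ref{lem:overlap}, the term is
\[
 O_\nu\Big(\lambda^{-3/2}\sqrt E\,\Big(\int_0^1Y(r)\,dr\Big)^{1/2}\Big)=o(\Gamma\lambda^{-2}).
\]

Altogether,
\[
 \dot I=\Gamma\lambda^{-2}\Big(\tfrac14+O(\nu)+O\Big(\frac1{\nu y_0}\Big)+o(1)\Big).
\]
We fix $\nu$ small and then $y_0$ large, and obtain from \eqref{eq:energy}
\begin{equation}\label{eq:monotone}
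 \dot I\ge\frac\Gamma{8\lambda^2}\gtrsim\frac{h+E}\lambda .
\end{equation}
Increasing $y_0$, we also have $|\frac d{dt}\lambda^2|\le1$ by \eqref{eq:slow}, and $y\ge3y_0/4$ by \eqref{eq:Iy} and \eqref{eq:monotone}.

\emph{Step 4: descent.} From \eqref{eq:room}, \eqref{eq:Iy} and \eqref{eq:monotone},
\begin{equation}\label{eq:integrated}
 \int_0^{t_*}\frac{h+E}\lambda\,dt\le N^{o(1)} .
\end{equation}
Hence $t_*\le N^{2+o(1)}$. The conditions on $E$ and $y$ in \eqref{eq:boot} hold with room to spare, so $\lambda(t_*)=N^\eps$. The bound $|\frac d{dt}\lambda^2|\le1$ gives $t_*\ge N^2/2$, and $\lambda\ge0.8N$ for $t\le N^2/4$. Therefore
\begin{equation}\label{eq:plateau}
 \|\Pi_{N/2}u(t)\|^2=2-o(1)\qquad\text{for }0\le t\le N^2/4 .
\end{equation}

\emph{Step 5: the radiation left behind.} Since $\hat\phi$ is bounded in $L^1$, we have $B_K(u)\lesssim K^{-1}+E$. We apply Lemma \ref{lem:transport} in two ranges.

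Let $K\ge N^{1+\eps}$ and $J=[0,t_*]$. By \eqref{eq:integrated}, $\int_JE\,dt\le N^{1+o(1)}$, so $\beta\le K^{-\eps/3}$. The datum has frequencies at most $2N$. Thus $\|\Pi_{2K}u(t_*)\|\lesssim_nK^{-n}$ for every $n$.

Let $N^{2\eps}\le K\le N^{1+\eps}$. Put $L=KN^{-\eps}$ and $J=[t_*-L^2/2,t_*]\subset[0,t_*]$. On $J$ we have $\lambda\le2L$, so \eqref{eq:integrated} gives $\int_JE\,dt\le LN^{o(1)}$. Consequently $\beta\le N^{-\eps/2}$, and $E(t')\le N^{o(1)}/L$ at some $t'\in J$. At that time the pulses lie far below the frequency $K/6^n$. Taking $n$ large, we get
\[
 \|\Pi_{2K}u(t_*)\|^2\lesssim N^{2\eps}/K .
\]
For $K\le N^{2\eps}$ this bound is trivial. Integrating against $K^{2s-1}dK$ yields
\[
 \|u(t_*)\|_{H^s}\lesssim N^{(s-1/2)_++C_s\eps}.
\]

Finally put $\tau_N'=t_*$ and $W_N(t)=\cJ u(t_*-t)$, and let $\eps\to0$ sufficiently slowly as $N\to\infty$. The last bound gives (ii), and \eqref{eq:plateau} gives (iii). Since $E\lesssim N^{-\eps}\to0$, claim (i) follows from the precompactness of maximizing sequences.
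\end{proof}

\section{Proof of the main results}\label{sec:main}

Let $\mathcal F_t$ be the solution map of either equation. Solutions which start far apart evolve independently over any fixed time. This lets us superpose infinitely many accelerators.

\begin{lemma}[Superposition]\label{lem:glue}
Let $u_0,a_1,a_2,\ldots\in L^2$ with $\sum\|a_n\|<\infty$. Let $J_n\subset[0,\infty)$ be compact, and suppose that $\|\Pi_{K_n}\mathcal F_ta_n\|>m_n$ for $t\in J_n$. Then there are $y_n\in\R$ such that $U=u_0+\sum a_n(\cdot-y_n)$ satisfies $\|\Pi_{K_n}\mathcal F_tU\|\ge m_n$ for all $n$ and all $t\in J_n$.
\end{lemma}

\begin{proof}
Let $w,a\in L^2$. As $y\to\infty$, the function $\mathcal F_tw+(\mathcal F_ta)(\cdot-y)$ solves the equation up to an error which tends to zero in $L^1([0,T];L^2)$, for every $T$. Indeed, the mixed terms are controlled by products of a fixed function and a far translate of another one, both in $L^6_{t,x}$ for \eqref{eq:NLS}, and both in $L^6_{r,x}$, depending continuously on $t$, for \eqref{eq:GT}. By the Strichartz stability theory, respectively Gronwall's inequality, this function differs from $\mathcal F_t(w+a(\cdot-y))$ by $o(1)$ in $C([0,T];L^2)$. Hence, for fixed $K$ and locally uniformly in $t$,
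\[
 \|\Pi_K\mathcal F_t(w+a(\cdot-y))\|^2\to\|\Pi_K\mathcal F_tw\|^2+\|\Pi_K\mathcal F_ta\|^2 .
\]
We can therefore choose $y_n$ inductively so that the $n$-th partial sum satisfies the first $n$ inequalities strictly. Continuity of $\mathcal F_t$ in $L^2$ completes the proof.
\end{proof}

If $\sum\|a_n\|_{H^s}<\infty$, we can make $U$ as close to $u_0$ in $H^s$ as we like by discarding finitely many $a_n$. The same applies in $H^\infty$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For large $n$ put
\[
 t_n=n^4,\qquad N=t_n^{1/22},\qquad\delta_n^2=\tau_N/t_n\le N^{-19},\qquad a_n=\delta_nw_N .
\]
Since $\delta_n\le n^{-19/11}$, the series $\sum\|a_n\|_{H^s}$ converges for every $s$. For $t\in J_n=[t_n,t_{n+1}]$ we have $0\le\delta_n^2t-\tau_N\lesssim\tau_N/n=o(1/N)$. Proposition \ref{prop:weak} gives
\[
 \|\Pi_{cN}\mathcal F_ta_n\|\ge\delta_nN^{-11}\ge2/t_n\qquad\text{on }J_n .
\]
Also $cN\ge t^{1/23}$ on $J_n$. Lemma \ref{lem:glue} with $m_n=3/(2t_n)$ yields \eqref{eq:main} for all large $t$, for data arbitrarily close to any $u_0\in H^\infty$.

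For each $t$, the first inequality in \eqref{eq:main} defines an open set of data. So the data which satisfy it for arbitrarily large $t$ form a $G_\delta$ set, and we have shown that this set is dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alls}]
Let $\sigma=(s-1/2)_+$, so that $\gamma_s=(s-\sigma)/(2+2\sigma)$. Fix a small $\eps>0$ and a large $l$. Define $N$, $\delta_n$ and $a_n$ by
\[
 t_n=n^l=N^{2+2\sigma+\eps},\qquad\delta_n^2=\tau_N'/t_n=N^{-2\sigma-\eps+o(1)},\qquad a_n=\delta_nW_N(0).
\]
By Proposition \ref{prop:two}(ii), $\|a_n\|_{H^s}\le N^{-\eps/2+o(1)}$, which is summable if $l$ is large. For $t\in J_n=[t_{n-1},t_n]$ we have $0\le\tau_N'-\delta_n^2t\lesssim\tau_N'/n=o(N^2)$. By scaling and Proposition \ref{prop:two}(iii), $\|\Pi_{N/2}\mathcal F_ta_n\|>\delta_n$ on $J_n$. Lemma \ref{lem:glue} gives a dense set of data with
\[
 \|u(t)\|_{H^s}\ge N^{s-\sigma-\eps/2-o(1)}\qquad\text{on }J_n .
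\]
Since $\eps$ is arbitrary, (i) follows.

Next take a rapidly increasing sequence $N=N_n$, and put $t_n=N^2\log^4N$, $\delta_n^2=\tau_N/t_n\le\log^{-2}N$ and $a_n=\delta_nw_N$. By Proposition \ref{prop:weak},
\[
 \|\Pi_{cN}\mathcal F_{t_n}a_n\|\ge\delta_nN^{-11}>t_n^{-6}.
\]
Lemma \ref{lem:glue} gives a dense set of data with $\|u(t_n)\|_{H^s}\ge t_n^{s/2-6-o(1)}$.

The norm $\|\mathcal F_tu_0\|_{H^s}$ is lower semicontinuous in $u_0$. So for each $\gamma$, the data for which the upper limit in (ii) is at least $\gamma$ form a $G_\delta$ set. We have shown that it is dense for all $\gamma<\gamma_s$ and for $\gamma=s/2-6$. A countable intersection gives the lower bound in (ii). The upper bound is Corollary \ref{cor:upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weighted}]
For $s\ge k$, the operators $T_r$, $|r|\le1$, are uniformly bounded on $\cX=\cX^{s,k}$. We may thus work with \eqref{eq:interaction} in place of \eqref{eq:NLS}. In both equations, $v_t$ is then an average of $iq_r(v)$ over values $r\in[0,1]$.

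The sets of data with $\sup_{t\ge0}\|v(t)\|_\cX\le M$ are closed. If the theorem fails, Baire's theorem shows that one of them has an interior point $u_0\in C_c^\infty$. For large $R$ put
\[
 N=R^{1/40},\qquad\delta=R^{-k-1/10},\qquad T=\tau_N/\delta^2\le R^{2k+3/10},
\]
and take $v(0)=u_0+\delta w_N(\cdot-4R)$. This datum converges to $u_0$ in $\cX$. Hence $\|v(t)\|_\cX\lesssim1$, uniformly in $t\ge0$ and in large $R$. We show that the two parts of $v$ stay separated up to time $T$.

Let $\Theta$ be a smooth cutoff to the frequencies $|D|\lesssim R^{1/10}$, and put $e=R^{-(s-1)/10}$. Then $\|v-\Theta v\|_{H^1}\lesssim e$. For $|r|\le1$, the convolution kernel of $T_r\Theta$ is negligible in $L^1(|x|>R^{1/2})$. If $\varphi$ is a real cutoff which varies on the scale $R$, then $\|(T_r\varphi-\varphi T_r)\Theta\|\lesssim R^{-9/10}$.

Let $I'\subset I\subset[R,3R]$ be intervals with $\operatorname{dist}(I',I^c)\gtrsim R$. Let $0\le\varphi\le1$ equal one on $I'$ and be supported at distance $\gtrsim R$ from $I^c$. The derivative of $\la v,\varphi v\ra$ is an average of
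\[
 2\re\big\la(T_r\varphi-\varphi T_r)v,\ i|T_rv|^2T_rv\big\ra .
\]
By the preceding bounds, we may replace $v$ by $\Theta(1_Iv)$ here with an error $O(e)$. Bernstein's inequality then bounds the expression by $CR^{-4/5}\|1_Iv\|^4+Ce$.

Put $\mu(I)=\sup_{0\le t\le T}\|1_Iv(t)\|^2$. We have $\mu(I)\lesssim R^{-2k}$, and the initial mass in $I$ is negligible. Integrating in time gives
\[
 \mu(I')\lesssim R^{-1/2}\mu(I)+Te .
\]
After $n$ iterations, $\mu_*=\mu([3R/2,5R/2])\lesssim_nR^{-n/2}+Te$.

Let $\varphi_+$ vanish for $x\le1.9R$ and equal one for $x\ge2.1R$. Split $v$ smoothly into a part supported in $[3R/2,5R/2]$ and two parts supported to the left of $1.6R$ and to the right of $2.4R$. The kernel bound for $T_r\Theta$ gives
\[
 \|\varphi_+q_r(v)-q_r(\varphi_+v)\|\lesssim\mu_*^{1/2}+e .
\]
If $n$ and $s$ are large in terms of $k$, the right side is $o(\delta^5)$. So $\varphi_+v$ solves the equation with a forcing term of norm at most $\delta^5$, and its datum is $\delta w_N(\cdot-4R)$ up to a negligible error. Since $\delta^2\le N^{-19}$, Proposition \ref{prop:weak} applies and yields
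\[
 1\gtrsim\|\varphi_+v(T)\|_{H^s}\gtrsim\delta N^{s-11}=R^{(s-11)/40-k-1/10}.
\]
For $s>40k+15$ this is a contradiction as $R\to\infty$.
\end{proof}

\end{document}
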